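# Ramsey numbers of all pairs of trees with small maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Ramsey number $R(T,S)$ exactly for every pair of trees with $|S|\le |T|=n$ and maximum degrees at most $cn/\log n$, where $c>0$ is an absolute constant. Nothing is assumed about the order of $S$ or about the two bipartitions. The answer is the maximum of four terms, two of which count the vertices that must be deleted to split $T$ evenly. We also show that, for all pairs of trees with maximum degrees $o(n)$, the bipartition class sizes alone determine $R(T,S)$ asymptotically. This answers a question of Yan.

## 1 Introduction

The Ramsey number $R(G_1,G_2)$ is the least $N$ for which every red/blue colouring of $K_N$ contains a red $G_1$ or a blue $G_2$. Trees are among the few graphs for which exact values are within reach. Gerencsér and Gyárfás [4] settled the case of two paths in 1967, and Burr and Roberts [2] that of two stars in 1973.

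Throughout, $T$ is an $n$-vertex tree with bipartition class sizes $t_1\ge t_2\ge1$, and $S$ is a $\nu$-vertex tree with class sizes $s_1\ge s_2\ge 1$. Burr [1] conjectured that $R(T,T)=\max\{t_1+2t_2,2t_1\}-1$. This fails for some trees of very large maximum degree [3, 5, 12]. Haxell, Łuczak and Tingley [6] proved it asymptotically when $\Delta(T)=o(n)$, and Montgomery, Pavez-Signé and Yan [11] proved it exactly when $\Delta(T)\le cn$.

For two different trees with $n\ge\nu$, Yan [13] gave the lower bound
$$\underline R(T,S)=\max\{n+s_2,\ \nu+\min\{t_2,\nu\},\ 2\min\{t_1,\nu\},\ 2s_1\}-1$$
and proved the following.

**Theorem 1.1** ([13, Theorem 1.3]). *There is $c>0$ such that, for all large $n\ge \nu$, if $\Delta(T)\le cn/\log n$, $\Delta(S)\le c\nu/\log\nu$, $s_2\ge t_2$ and $\nu\ge t_1$, then $R(T,S)=\underline R(T,S)$.*

Yan also showed that equality can fail, even for bounded degree trees, without either of the last two assumptions. He asked whether $\underline R(T,S)$ is then still asymptotically correct, and for which further pairs it is exact [13, Questions 6.3 and 6.6]. The other general result we know of is that $R(T,S)=n+s_2-1$ when $\Delta(T)\le\Delta$ and $n\ge C_\Delta\nu$ [10].

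We determine $R(T,S)$ with both assumptions removed. Let $C_{m,w}$ be obtained from two disjoint copies of $K_m$ by adding $w$ pairwise non-adjacent vertices, each joined to all $2m$ old vertices. Define
$$\kappa(T,m)=\min\{w: T\subset C_{m,w}\},\qquad \lambda(T,m)=\min\{w:T\subset K_{m,m,w}\},$$
where $\min\varnothing=\infty$. Put $a=s_1-1$ and $b=\min\{t_1,\nu\}-1$. The following colourings contain no red $T$ and no blue $S$.

- **A1** The red graph is $K_{n-1}\cup K_{s_2-1}$.
- **A2** If $t_2\le\nu$, the blue graph is $K_{\nu-1}\cup K_{t_2-1}$.
- **A3** The red graph is $C_{a,w}$ with $w<\min\{\kappa(T,a),\nu\}$, so the blue graph is $K_{a,a}\cup K_w$.
- **A4** The red graph is $K_{b,b,w}$ with $w<\min\{\lambda(T,b),\nu\}$, so the blue graph is $K_b\cup K_b\cup K_w$.

With $w=0$ these are the four constructions of [13], and Yan's two counterexamples are instances of **A3** and **A4**. Our main result is that no other colouring is needed.

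**Theorem 1.2.** *There is $c>0$ such that, whenever $n\ge\nu$ and $\Delta(T),\Delta(S)\le cn/\log n$,*
$$R(T,S)=\max\big\{\,n+s_2-1,\ \ \nu+t_2-1,\ \ 2a+\min\{\kappa(T,a),\nu\},\ \ 2b+\min\{\lambda(T,b),\nu\}\,\big\}.\tag{1}$$

The lower bound comes from **A1**–**A4**, since the first term exceeds the second when $t_2>\nu$. Dynamic programming over $T$ computes $\kappa$ and $\lambda$, and hence $R(T,S)$, in polynomial time. For $n\ge3\nu$ the formula reduces to $n+s_2-1$.

For an asymptotic result, small linear degrees suffice.

**Theorem 1.3.** *For every $\mu>0$ there is $c>0$ such that, whenever $n\ge\nu$ and $\Delta(T),\Delta(S)\le cn$, we have $R(T,S)\le(1+\mu)\underline R(T,S)$.*

As in [11, 13], the proof has a stability part and an extremal part. In the stability part, the absence of a tree yields a vertex partition by linear programming duality. This is a variant of the weight function partitions of [6], which are also used in [13]. Playing the partitions for the two colours against each other handles all ranges of the parameters at once.

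The extremal part has two new difficulties. First, when $R(T,S)=(1+o(1))n$, the red tree must be almost spanning and there are additional near-extremal colourings. Second, the number of cut vertices available for $T$ must be controlled exactly. For both we use a greedy procedure that either covers exceptional vertices in one colour or finds a bipartite graph of the required minimum degrees in the other.

Section 2 contains preliminaries. Section 3 is the stability part and proves Theorem 1.3. Section 4 is the extremal part and proves Theorem 1.2. Section 5 has concluding remarks.

## 2 Preliminaries

### 2.1 Conventions

Both upper bounds are proved by contradiction. We therefore consider a sequence of triples $(T,S,G)$, where $G$ is a red/blue coloured complete graph on a set $V$ of $N\to\infty$ vertices, **containing no red $T$ and no blue $S$**. We assume $n,\nu\le N$ and $\Delta:=\max\{\Delta(T),\Delta(S)\}=o(N)$, and pass to subsequences freely.

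Write $x\lesssim y$ if $x\le y+o(N)$, $x\approx y$ if $x\lesssim y\lesssim x$, and $x\prec y$ if $x\le y-\Omega(N)$. A set $X$ is *small* if $|X|\approx0$ and *large* if $|X|\succ0$. Estimates made for every vertex of a set are uniform. A statement proved for each fixed $\xi>0$ also holds when $\xi\to0$ slowly enough.

A pair $(X,Y)$ of subsets of $V$ is *red* if only $o(N^2)$ blue edges have one end in $X$ and the other in $Y$. The set $X$ is red if $(X,X)$ is. Blue is defined likewise. We often use the following observation: if $(X,Y)$ is red and $(X',Y')$ is blue, then $X\cap X'$ or $Y\cap Y'$ is small. To *clean* some monochromatic pairs is to delete small sets so that each remaining vertex has $o(N)$ neighbours of the wrong colour across each pair.

We write $\Gamma(X)$ and $\Gamma[X]$ for open and closed neighbourhoods, and $V_1(F),V_2(F)$ for the larger and smaller classes of a tree $F$. Forests are rooted and embedded from the top down. The *candidates* for a vertex are the unused vertices of its target set that are adjacent to the images of its embedded neighbours. Every large set in a forest on at most $N$ vertices has a large subset of vertices of bounded degree.

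**Lemma 2.1.** *Suppose every vertex of a large set $K_0$ has $\Omega(N)$ red neighbours in each of $P_1$ and $P_2$. For every $\rho>0$ there are disjoint large sets $K\subset K_0$ and $Q_i\subset P_i$, of size at most $\rho N$, such that the red graph between $K$ and each $Q_i$ has minimum degree $\Omega(N)$.*

*Proof.* Passing to random subsets, assume that the three sets are disjoint and of size at most $\rho N$, and that the given degrees are at least $\delta N$. Repeatedly delete vertices of $P_i$ with fewer than $\gamma N$ red neighbours in $K_0$, and vertices of $K_0$ with fewer than $\delta N/2$ red neighbours in some $P_i$. At most $2\gamma N/\delta$ vertices of $K_0$ are deleted, so a small constant $\gamma$ works. ∎

### 2.2 Trees

In this subsection $F$ is a tree with at most $N$ vertices and class sizes $f_1\ge f_2$.

A set $Z$ in a forest is *closed* if every other vertex has at most one neighbour in $Z$. Repeatedly adding a vertex with at least two neighbours in the current set produces a closed set, the *closure* of $Z$. Each addition merges components, so the number of additions is at most the number of components induced by $Z$.

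The next lemma is a simple form of the fine partitions used by Hladký and Piguet [7].

**Lemma 2.2.** *For $0<\delta<1$, there is a set $W_0$ of $O(1/\delta)$ vertices of $F$, called hubs and including the root, such that each component of $F-W_0$ has at most $\delta N$ vertices and has all its neighbours in one class.*

*Proof.* Repeatedly select a lowest vertex whose subtree has more than $\delta N$ vertices, and delete that subtree. Select the root too. Now consider each component left by the selected vertices, with selected parent $w$. For each selected child of this component that is not in the class of $w$, also select its parent. ∎

A *split* of $F$ is a partition $V(F)=W\cup F_1\cup F_2$ with $W$ independent. It is a *clique split* if no edge joins $F_1$ to $F_2$, and a *bipartite split* if $F_1$ and $F_2$ are independent. Thus $\kappa(F,m)$ and $\lambda(F,m)$ are the least values of $|W|$ over clique and bipartite splits, respectively, with $|F_1|,|F_2|\le m$.

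**Lemma 2.3.** *For $0\le p\le|F|$ there is a clique split, and for $f_2\le p\le f_1$ a bipartite split, with $W\subset W_0$ and $\big||F_1|-p\big|\le\delta N+O(1/\delta)$.*

*Proof.* By symmetry assume $p\le|F|/2$. For a clique split, choose a class $V_i(F)$ such that the components of $F-W_0$ attached to it contain at least half of $F-W_0$. Put $W=W_0\cap V_i(F)$, and move these components into $F_1$ one at a time.

For a bipartite split, give weight $1$ to $V_1(F)$ and $-1$ to $V_2(F)$, and choose $i$ so that these components carry at least half of the weight of $F-W_0$. Start with $F_1=V_2(F)\setminus W$, and exchange the classes on one component at a time.

In both cases $|F_1|$ changes in steps of at most $\delta N$ and reaches at least $|F|/2-O(1/\delta)$. ∎

**Lemma 2.4.** *Let $|F|\succ0$ and $\Delta(F)=o(N)$. There is $g=o(N)$ with the following property. If $p_1,p_2\succ0$ are integers with $|F|\approx p_1+p_2\le|F|-g$, then $F$ has a clique split with $|F_i|=p_i$, and also such a bipartite split if $p_1,p_2\le f_1$. In each, $W$ lies in a closed set $Z$ with $\Gamma[Z]$ small.*

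*Proof.* Let $\delta\to0$ so slowly that $\Delta(F)/\delta=o(N)$, and let $g$ be a large multiple of $\delta N+1/\delta$. Apply Lemma 2.3 with $p=(|F|+p_1-p_2)/2$. In the bipartite case, use the bipartition itself if $p\notin[f_2,f_1]$. This gives a split with $p_i\le|F_i|\approx p_i$.

There are disjoint small unions $R_1,R_2$ of components of $F-W_0$ such that $R_i$ contains at least $2(|F_i|-p_i)$ vertices of $F_i\setminus\Gamma(W_0)$. Move an independent set of $|F_i|-p_i$ of these vertices into $W$. Let $Z$ be the union of $R_1$, $R_2$ and the closure of $W_0$. ∎

For such $F$, the last two lemmas show that
$$\kappa(F,m)\text{ and }\lambda(F,m)\text{ are }o(N)\text{ if }m\gtrsim|F|/2,\text{ and are }O(1)\text{ if }m\succ|F|/2.\tag{2}$$

**Lemma 2.5.**

(a) *$F$ is the union of two subtrees that share one vertex and have orders between $\lceil|F|/3\rceil$ and $\lceil2|F|/3\rceil$. In particular, $\kappa(F,\lceil2|F|/3\rceil-1)\le1$.*

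(b) *There is $\varepsilon>0$ such that $\kappa(F,\lfloor(2/3-\varepsilon)|F|\rfloor)\le2$ whenever $|F|$ is sufficiently large.*

(c) *$F$ has a bipartite split with $|W|=1$ and $|F_1|,|F_2|\le f_1-(f_1-f_2)/3+1$.*

*Proof.* Part (a) is [11, Corollary 2.14]. Part (b) follows from [11, Proposition 7.2], which partitions $V(F)$ into two sets of size at most $(2/3-\varepsilon)|F|$ so that the vertices of the first set with a neighbour in the second form an independent set of size at most $2$.

For (c), use the weights $\pm1$ above, with total $\omega=f_1-f_2$. Take a lowest vertex whose subtree has weight at least $\omega/3$. Some of its child subtrees have total weight between $\omega/3-1$ and $2\omega/3$. Delete the vertex and exchange the classes on these subtrees. ∎

### 2.3 Monochromatic pairs

**Lemma 2.6.** *Let $P_1,P_2$ be disjoint large sets with $(P_1,P_2)$ blue.*

(a) *If $|P_1|\succ s_1$ and $|P_2|\gtrsim s_2$, then $|P_2|\approx s_2$ and $(P_1,V\setminus P_2)$ is red.*

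(b) *If $|P_1|,|P_2|\succ s_2$ and $|P_1|+|P_2|\succ\nu$, then there is a partition $V=P_1'\cup P_2'$ with $P_i\subset P_i'$ and $(P_i,P_i')$ red. In particular, $P_1$ and $P_2$ are red.*

*Proof.* Clean the pair.

(a) If $|P_2|\succ s_2$, then $S$ embeds greedily. So $|P_2|\approx s_2$. Suppose $(P_1,V\setminus P_2)$ is not red. Lemma 2.1 gives $K\subset V\setminus P_2$ and $Q\subset P_1$, with blue minimum degree at least some $\delta N$ between them and $|P_1\setminus(K\cup Q)|\succ s_1$. Choose a large $X\subset V_2(S)$ with $|\Gamma[X]|\le\delta N/2$. Then $S$ embeds greedily with $X$ in $K$, $\Gamma(X)$ in $Q$, the rest of $V_2(S)$ in $P_2$, and the rest of $V_1(S)$ in $P_1\setminus(K\cup Q)$.

(b) It suffices to show that no large set of vertices has $\Omega(N)$ blue neighbours in both $P_1$ and $P_2$. Suppose one does. Choose $p\in[s_2,s_1]$ with $p\prec|P_1|$ and $\nu-p\prec|P_2|$. Lemma 2.3, with $\delta\to0$ slowly, gives a bipartite split of $S$ with $|F_1|\approx p$ and $\Gamma[W]$ small. Take $K,Q_1,Q_2$ from Lemma 2.1 with $\rho$ sufficiently small. Then $S$ embeds greedily with $W$ in $K$, $\Gamma(W)\cap F_i$ in $Q_i$, and the rest of $F_i$ in $P_i\setminus(K\cup Q_1\cup Q_2)$. ∎

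## 3 Stability part

We call $G$ *extremal* if, possibly after exchanging the colours and the trees, it has one of the following forms.

- **Type 1.** There is a partition $V=U\cup U'$ with $|U|\approx n$, $|U'|\approx s_2$, $U$ red and $(U,U')$ blue.
- **Type 2.** There is a partition $V=U_1\cup U_2$ with $|U_i|\approx N/2$, $U_1$ and $U_2$ red, and $(U_1,U_2)$ blue.

**Theorem 3.1.** *If $N\succ\max\{n,\nu\}$ and*
$$N\gtrsim\max\{n+s_2,\ \nu+t_2,\ 2\min\{s_1,n\},\ 2\min\{t_1,\nu\}\},$$
*then $G$ is extremal along a subsequence.*

The hypotheses are symmetric in the two trees. We do not assume $n\ge\nu$ until Section 3.3, so the lemmas below also hold with the colours and trees exchanged.

### 3.1 Regularity and obstructions

Let $d\to0$ and $\varepsilon=d^{10}$. Szemerédi's regularity lemma (see [9]) gives $k\ge1/\varepsilon$ disjoint clusters of a common size $\ell$, covering all but $\varepsilon N$ vertices, with all but $\varepsilon k^2$ pairs $\varepsilon$-regular. We let $d$ decrease so slowly that $\Delta\le N/k^{10}$.

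The red *reduced graph* joins the $\varepsilon$-regular pairs of red density at least $d$, and similarly for blue. In a reduced graph, $\Gamma^2(x)$ is the set of ends of walks of length two from $x$. Sets of clusters are identified with their unions.

All but $o(N)$ vertices are *good*, meaning that in each colour all but $o(N)$ of their neighbours lie in clusters adjacent to their own. An edge is *good* if its ends are good and their clusters are adjacent in its colour. All but $o(N^2)$ edges are good.

**Lemma 3.2.** *Let $x_1x_2$ be an edge of the red reduced graph. There is no probability distribution $f$ on its ordered edges $(z_1,z_2)$ with $z_i\in\Gamma^2(x_i)$ such that*
$$t_1f(z_1=z)+t_2f(z_2=z)\le(1-d)\ell\quad\text{for every cluster }z.$$

*Proof.* Given such an $f$, we embed $T$. For each $e=(z_1,z_2)$ in its support, fix clusters $y_i(e)$ adjacent to both $x_i$ and $z_i$. Divide each cluster into a *reserve* of size $d\ell/4$ and a *main part*. Apply Lemma 2.2 with $\delta=k^{-4}$. Then $\Gamma[W_0]$ and each component of $T-W_0$ have at most $\varepsilon\ell$ vertices. Call a vertex *typical* to a set $X$ if it has at least $(d-\varepsilon)|X|$ red neighbours in $X$.

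Embed from the top down, one hub or whole component at a time. A hub in $V_i(T)$ goes to the reserve of $x_i$. Its image is chosen typical to the reserve of $x_{3-i}$, and typical to the reserve of $y_i(e)$ for a set of edges $e$ of measure at least $1-\sqrt\varepsilon$. These requirements exclude at most $2\sqrt\varepsilon\,\ell$ vertices.

For a component $K$ below this hub, sample $e=(z_1,z_2)$ from $f$ conditioned on that set. The vertices of $K$ adjacent to hubs all lie in $V_{3-i}(T)$, and they go to the reserve of $y_i(e)$. The other vertices of $K\cap V_j(T)$ go to the part of the main part of $z_j$ that is unused when $K$ is started. Choose each image typical to the at most two sets intended for its children. As long as every main part has at least $d\ell/4$ unused vertices, each step has $\Omega(d^2\ell)$ candidates, of which $O(\sqrt\varepsilon\,\ell)$ are excluded. Stop if this condition fails.

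The conditional expectations of the loads placed on a given main part sum to at most $(1-d)\ell/(1-\sqrt\varepsilon)\le(1-3d/4)\ell$. The conditional variances sum to at most $\sum|K|^2\le N^2/k^4$. By Chebyshev's inequality for the stopped martingale, the load exceeds $(1-d/2)\ell$ with probability $O(d^{-2}k^{-2})=o(1/k)$. So with positive probability we never stop. ∎

**Lemma 3.3.**

(a) *For each good vertex $x$, there are a set $Q$ consisting of all but $o(N)$ of its red neighbours and a partition $V=A\cup B\cup C$ such that $(A\cap Q,A\cup C)$ and $(A,Q\setminus B)$ are blue, and*
$$\frac{|B\cap Q|}{t_2}+\frac{|B\setminus Q|}{t_1}+\frac{|C|}n\le1+o(1).\tag{3}$$

(b) *For each good red edge $x_1x_2$, there is a partition $V=A\cup B\cup C\cup D$ such that $(A,A\cup C)$ is blue and $|B|/t_2+|C|/n\le1+o(1)$. Moreover, $D$ contains $o(N)$ common red neighbours of $x_1$ and $x_2$, and $D=D_1\cup D_2$ with $(D_i,\Gamma_{\rm red}(x_i))$ blue.*

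*Proof.* We use the same letters for vertices and their clusters. We choose a subgraph $H$ of the red reduced graph and a set $Q_0$ meeting all its edges.

- In (a), let $Q_0=\Gamma(x)$, and let $H$ be the spanning subgraph formed by the edges meeting $Q_0$. We may assume $Q_0\ne\varnothing$. Put $x_1=x$ and take any $x_2\in Q_0$.
- In (b), let $Q_0=\Gamma^2(x_1)\cap\Gamma^2(x_2)$, let $H$ be induced by $Q_0$, and let $D_i$ consist of the clusters outside $\Gamma^2(x_i)$. The claims about $D$ follow, since $\Gamma(x_{3-i})\subset\Gamma^2(x_i)$.

In both cases, every ordered edge $(z_1,z_2)$ of $H$ with $z_2\in Q_0$ is allowed in Lemma 3.2. By linear programming duality there are $y_z\ge0$ with $\ell\sum_z y_z\le1/(1-d)$ and $t_1y_{z_1}+t_2y_{z_2}\ge1$ for all these ordered edges.

Choose $\theta\in(0,1)$ uniformly at random. Let $A=\{z\in V(H):ny_z\le1-\theta\}$, let $B$ consist of the clusters with an $H$-neighbour in $A$, and let $C$ be the rest of $V(H)$. Put $\tau_z=t_2$ for $z\in Q_0$ and $\tau_z=t_1$ otherwise. The dual constraints give
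$$y_z\ge\frac1n+\theta\Big(\frac1{\tau_z}-\frac1n\Big)\qquad(z\in B),$$
so $A\cap B=\varnothing$. Give $z$ cost $0$, $1/\tau_z$ or $1/n$ according as it lies in $A$, $B$ or $C$. If $y_z\le1/n$, its expected cost is $y_z$. Otherwise, the displayed inequality shows that its expected cost is at most $y_z$. Hence some $\theta$ gives total cost at most $\sum y_z$.

Add the vertices outside the clusters to $A$, and in (a) take $Q=Q_0\cap\Gamma_{\rm red}(x)$. The required pairs are blue because $H$ has no edge between $A$ and $A\cup C$. ∎

### 3.2 Books and pairs

In this subsection and in the proof of Theorem 3.1, we assume its hypotheses and suppose that $G$ is not extremal along any subsequence. Inclusions are understood up to small sets.

Call $Q$ a *red book* if the ends of some good red edge are both red-adjacent to all but $o(N)$ vertices of $Q$. If $K\subset Q$ is large and $(K,Q)$ is red, then $Q$ is a red book, and we call $K$ a *base* for it.

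**Lemma 3.4.** *No book $Q$ of either colour has $|Q|\succ N/2$.*

*Proof.* Suppose $Q$ is such a red book. Take $A,B,C,D$ from Lemma 3.3(b). Then $D\cap Q$ is small, $(D,Q)$ is blue, and
$$|B|\lesssim t_2,\qquad |C|+2|B|\lesssim n,\qquad|A\cup D|\gtrsim N-n+|B|.$$

*Suppose first that $A\cap Q$ is small.* Then $|Q|\lesssim n-|B|$. In particular $n\succ N/2$, so $N\gtrsim2s_1$ and $|Q|\succ s_1$. The pair $(A\cup D,Q\setminus B)$ is blue. Its total size is $\succ\nu$, and $|Q\setminus B|\gtrsim2|Q|-n\succ s_2$.

If $B$ were large, then $|A\cup D|\succ s_2$, so $A\cup D$ would be red by Lemma 2.6(b). Then $A$ would be small, and $S$ would embed greedily in $(D,Q)$. So $B$ is small. Lemma 2.6(a) now shows that $|A\cup D|\approx s_2$, $|C|\approx n$, and $(Q,C)$ is red. If $|Q|\gtrsim n$, then $G$ is of Type 1. Otherwise, $C$ is a red book with $|C|\approx n\succ N/2$, and we replace $Q$ by $C$.

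*We may therefore assume that $A\cap Q$ is large.* Then $V\setminus B$ is a blue book with base $A\cap Q$. Its size is $\gtrsim N-t_2$, which is both $\gtrsim\nu$ and $\succ N/2$. By the previous paragraph, such a book again falls under the second case.

Exchanging colours if necessary, we may thus assume that $Q$ has a base $K$, that $|Q|\gtrsim N-s_2\succ s_1$, and that $A\cap Q$ is large. We may also assume that the blue book $Q'=V\setminus B$ has a partition $A',B',C',D'$ with $A'\cap Q'$ large.

As $(A\cap Q,A\cup C)$ is blue and $(K,Q)$ is red, we have $K\subset B$. So $B$ is large and $|A\cup D|\succ s_2$. We now use that $(A',A'\cup C')$ and $(D',Q')$ are red.

1. The set $A'\cap A$ is small, being both red and blue.
2. If $D$ is large, then $D'\cap Q$ is small. If $A'\cap D$ were large, it would follow that $Q\subset B'$, which is impossible as $|B'|\lesssim s_2$. So $A'\cap D$ is small.
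3. Hence $A'\cap C$ is large. As $(A,C)$ is blue, this forces $A\subset B'$.
4. Since $|A\cup D|\succ s_2\gtrsim|B'|$, the set $D\cap C'$ is large. So $A'\cap Q$ is small, and $Q\cup D\subset B'\cup C'$.

Consequently $|Q|+|D|\lesssim|B'|+|C'|\lesssim\nu-|B'|\lesssim\nu-|A|$. This contradicts $|Q|\succ s_1$ and $|A\cup D|\succ s_2$. ∎

We note a consequence:
$$\text{if }K\text{ is a base of a red book }Q\text{ with }|Q|\gtrsim N/2,\text{ then }(K,V\setminus Q)\text{ is blue.}\tag{4}$$
Indeed, otherwise Cauchy–Schwarz gives $\Omega(N^2)$ pairs in $K$ with $\Omega(N)$ common red neighbours outside $Q$, and one of them contradicts Lemma 3.4.

**Lemma 3.5.**

(a) *There is no blue pair of disjoint large sets $P_1,P_2$ with $|P_1|,|P_2|\gtrsim s_2$ and $|P_1|+|P_2|\succ\nu$.*

(b) *No set of size $\gtrsim N/2$ is red or blue.*

*Proof.* (a) If $|P_2|\approx s_2$, then $|P_1|\succ s_1$. By Lemma 2.6(a), $V\setminus P_2$ is then a red book, and it is too large. So $|P_1|,|P_2|\succ s_2$, and Lemma 2.6(b) partitions $V$ into red books $P_i'$ with bases $P_i$. Both have size $\approx N/2$. By (4), the pairs $(P_i,P'_{3-i})$ are blue. Applying Lemma 2.6(b) to these pairs shows that each $P_i'$ is red. By (4) again, $G$ is of Type 2.

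(b) If such a set $Q$ is red, then $|Q|\approx N/2$ by Lemma 3.4, and $(Q,V\setminus Q)$ is blue by (4). This contradicts (a). ∎

### 3.3 Proofs of Theorems 3.1 and 1.3

**Claim 3.6.** *Suppose $t_1\lesssim N/2$, and let $x$ be a good vertex of red degree $q\gtrsim N/2$. In the notation of Lemma 3.3(a), the set $A\cap Q$ is small, and*
$$q\approx s_1\approx N/2,\qquad N\approx n+s_2,\qquad|B|+|C|+|B\cap Q|\approx n.$$

*Proof.* Suppose $A\cap Q$ is large. Then $A\cup C$ is a blue book, so $|B|\gtrsim N/2\gtrsim t_1$. By (3), $|B|\approx t_1\approx N/2$, and $t_1\succ t_2$ because $N\succ n$. So (3) forces $B\cap Q$ and $C$ to be small. Then $Q\subset A$ is blue, contradicting Lemma 3.5(b).

Thus $A\cap Q$ is small. By (3), $|B|+|C|+|B\cap Q|\lesssim n$. It follows that $q\lesssim n$, that $|A|\gtrsim N-n$, and that $|Q\setminus B|\gtrsim2q-n\gtrsim N-n$. Lemma 3.5(a) applied to $(A,Q\setminus B)$ gives
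$$N+q-n\lesssim N+q-(|B|+|C|+|B\cap Q|)=|A|+|Q\setminus B|\lesssim\nu .$$
Hence $N/2\lesssim q\lesssim\min\{s_1,n\}\lesssim N/2$. If $n\approx N/2$, the display would give $N\lesssim\nu$. So $s_1\approx q\approx N/2$, and the display holds with asymptotic equality. ∎

*Proof of Theorem 3.1.* Assume $n\ge\nu$, so that $s_1\lesssim N/2$.

Suppose first that all good vertices have blue degree $\prec N/2$. Apply Lemma 3.3(b) to any good red edge. Since $(D_i,\Gamma_{\rm red}(x_i))$ is blue, $D$ is small. Then $A$ is large, and almost all its vertices have blue degree $\gtrsim N-t_2\succ N/2$, a contradiction.

So some good vertex has blue degree $\gtrsim N/2$. The blue version of Claim 3.6 shows that $t_1\approx N/2$, and that all good vertices have blue degree $\lesssim N/2$. The red version now applies to every good vertex. Hence all good vertices have both degrees $\approx N/2$, and $s_1\approx N/2$. From $N\approx n+s_2\approx\nu+t_2\succ n$ we get $t_1\succ t_2\succ0$ and $s_1\succ s_2\succ0$.

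Fix a good vertex, with its sets $Q,A,B,C$. Comparing (3) with the last conclusion of Claim 3.6 shows that $B$ is small. So $A\subset V\setminus Q$ is large and $(A,Q)$ is blue. By the degree condition, $(A,V\setminus Q)$ is red.

Choose a good vertex in $A$ whose blue neighbourhood is $Q$ up to a small set. The same argument in blue gives a large $A'\subset V\setminus Q$ with $(A',V\setminus Q)$ blue. Now $(A,A')$ is both red and blue, a contradiction. ∎

*Proof of Theorem 1.3.* Otherwise there is a sequence as in Section 2.1 with $N=\lfloor(1+\mu)\underline R(T,S)\rfloor$. By Theorem 3.1, $G$ is extremal. In Type 1 we have $N\approx n+s_2$ or $N\approx\nu+t_2$. In Type 2, greedy embedding gives $N\lesssim2\min\{s_1,n\}$ or $N\lesssim2\min\{t_1,\nu\}$. In each case $N\lesssim\underline R(T,S)$, a contradiction. ∎

### 3.4 Colourings with no room to spare

**Lemma 3.7.** *If $s_2\approx0$ and $\nu\lesssim N/2$, then $G$ has one of the following forms.*

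- **Type 3.** *For some fixed $\alpha>0$, all but $o(N)$ vertices have blue degree at most $(1/2-\alpha)N$.*
- **Type 4.** *$\nu\approx N/2$, and there is a partition $V=U_1\cup U_2$ with $|U_i|\approx N/2$ and $(U_1,U_2)$ red.*
- **Type 5.** *$\nu\approx N/2$, and there is a partition $V=U_1\cup U_2\cup M$ with $|U_1|\approx N/2$ and $U_2$ large, in which $U_1$, $U_2$ and $(M,U_1\cup U_2)$ are red.*

*Proof.* Let $d\to0$ so slowly that $s_2\le\varepsilon\ell$, and work in the blue reduced graph. Every cluster $x$ satisfies $|\Gamma^2(x)|\lesssim\nu$, where sizes count vertices. Otherwise we contradict the blue version of Lemma 3.2 with $x_1=x$, by taking $z_1$ uniform in $\Gamma^2(x)$ and $z_2$ a common neighbour of $x$ and $z_1$.

Unless $G$ is of Type 3, some cluster $y$ has a neighbourhood $Q$ with $|Q|\gtrsim N/2$. For each $z\in Q$ we have $Q\subset\Gamma^2(z)$. So $|Q|\approx\nu\approx N/2$, and $\Gamma^2(z)\setminus Q$ is small.

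Partition $\Gamma^2(y)$ into $Q_0=\Gamma^2(y)\cap Q$ and $P=\Gamma^2(y)\setminus Q$, and let $M=V\setminus(Q\cup P)$. Then $(P\cup Q_0,V\setminus Q)$ and $(M\cup(Q\setminus Q_0),Q)$ are red. So all but $o(N^2)$ blue edges lie inside $Q_0$, inside $M$, or between $P$ and $Q\setminus Q_0$.

If $P$ is small, we have Type 4. If $P$ is large and $Q_0$ is small, we have Type 5 with $U_1=Q$ and $U_2=P$. If both are large, then since $|P|+|Q_0|\lesssim N/2$, each of $P$, $Q_0$, $Q\setminus Q_0$ and $M$ has size $\prec N/2$. This is Type 3. ∎

## 4 Extremal part

From now on $n\ge\nu$, $\Delta=o(N/\log N)$, and $N$ is the right-hand side of (1). Since $\kappa(T,a),\lambda(T,b)\ge1$,
$$N\ge\max\{n+s_2,\ \nu+t_2,\ 2s_1,\ 2\min\{t_1,\nu\}\}-1.\tag{5}$$

### 4.1 Spanning embeddings

In this subsection adjacency means red adjacency. Apart from Lemma 4.5, the results hold equally in blue.

**Lemma 4.1.** *Suppose the vertices of a forest are embedded one at a time, and carry weights in $[0,\Delta]$ with sum $\omega=O(N)$. Fix $u\in V$. If each vertex of positive weight lands on a non-neighbour of $u$ with conditional probability at most $p$, then with probability $1-o(1/N)$ the total weight on non-neighbours of $u$ is $\lesssim p\omega$.*

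*Proof.* Apply Azuma's inequality. The squared weights sum to $O(\Delta N)=o(N^2/\log N)$. ∎

A *setting* consists of the following data:

- a forest $F$ with at most $N$ vertices and maximum degree at most $\Delta$;
- a small closed set $Z\subset V(F)$ and an embedding $\psi$ of $F[Z]$;
- disjoint large sets $Y_1,\dots,Y_r\subset V\setminus\psi(Z)$, called *pools*, with $r\le3$;
- a map $\varphi:V(F)\setminus Z\to[r]$ with $\sigma_i:=|Y_i|-|\varphi^{-1}(i)|\ge0$ for every $i$.

The index $i$ is *tight* if $\sigma_i\approx0$. We want to extend $\psi$ to $F$, sending $\varphi^{-1}(i)$ into $Y_i$. The first lemma combines a random embedding with Hall's theorem, as in [13, Lemma 4.3].

**Lemma 4.2.** *The embedding $\psi$ extends if the following hold.*

- **B1** *For each edge $xy$ with $y\notin Z$, every possible image of $x$ is adjacent to all but $o(N)$ vertices of $Y_{\varphi(y)}$.*
- **B2** *There is an independent set $X\subset V(F)\setminus Z$ of vertices of bounded degree such that, for each tight $i$ and each $u\in Y_i$, there are $\Omega(N)$ vertices $x\in X\cap\varphi^{-1}(i)$ for which $u$ is adjacent to all of $\psi(\Gamma(x)\cap Z)$.*

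*Proof.* Embed $F-Z-X$ from the top down, choosing uniformly among the candidates. Each vertex has at most two embedded neighbours, and each pool retains $\Omega(N)$ unused vertices. So there are always $\Omega(N)$ candidates.

Fix a tight $i$ and $u\in Y_i$, and weight each vertex by its number of neighbours in $X\cap\varphi^{-1}(i)$. By **B1**, Lemma 4.1 applies with $p=o(1)$. Hence, with high probability, every such $u$ remains compatible with $\Omega(N)$ vertices of $X\cap\varphi^{-1}(i)$. Conversely, each of these vertices is compatible with all but $o(N)$ vertices of $Y_i$. These two facts give Hall's condition for placing $X\cap\varphi^{-1}(i)$ on the unused vertices of $Y_i$. Pools that are not tight are finished greedily. ∎

To deal with exceptional vertices we use the following structure. A *$\sigma$-blockage* is a pair $(L,Q)$ of disjoint sets such that:

- $|L|>\sigma$ and $Q$ is large;
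- every vertex of $L$ has $o(N)$ neighbours in $Q$;
- every vertex of $Q$ has fewer than $(|L|-\sigma)/100$ neighbours in $L$.

In particular, every vertex of $Q$ has more than $\sigma$ non-neighbours in $L$.

**The covering procedure.** Suppose a forest is being embedded from the top down, always with $\Omega(N)$ candidates. Let $X$ be a set of *sites*. Each site has a parent and at most $D=O(1)$ children, and no site is the parent or grandparent of another. The parents and children of sites are to be embedded in a set $U$. Given a small set $L_0$ outside the target sets and $1\le k\le|L_0|$, we try to place exactly $k$ sites in $L_0$.

First take a maximal family of disjoint stars with centres in $L_0$ and $D$ leaves in $U$. Set aside their leaves, together with the fewer than $D$ other neighbours in $U$ of each non-centre in $L_0$. The small set of vertices set aside is not used for candidates.

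Now suppose we reach a parent of sites while $k'\ge1$ sites remain to be placed. Embed it at a candidate with the most neighbours in the unused part of $L_0$. Place as many of its sites as possible, up to $k'$, on these neighbours. Each of them is a centre, so the children of these sites can go to the leaves of the stars. Sites not placed in $L_0$ are treated as ordinary vertices.

**Lemma 4.3.** *There is $g=o(N)$ such that the following holds if $|X|\ge g$. Either the procedure places $k$ sites in $L_0$, or the candidate set $Q$ of some parent forms an $(|L_0|-k)$-blockage with a subset of $L_0$.*

*Proof.* Let $\eta\to0$ so slowly that $g=|L_0|+\Delta(\eta^{-2}\log N+1)$ is $o(N)$.

Suppose the chosen candidate always has at least $\eta^2k'$ unused neighbours in $L_0$. Then each parent either places all its sites or reduces $k'$ by a factor of at least $1/(1-\eta^2)$. If the procedure fails, parents of the first kind have fewer than $k$ sites in total, and there are at most $\eta^{-2}\log N+1$ parents of the second kind. This contradicts $|X|\ge g$.

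Otherwise, at some step every vertex of $Q$ has fewer than $\eta^2k'$ neighbours among the $|L_0|-k+k'$ unused vertices of $L_0$. Fewer than $\eta k'$ of these vertices have more than $\eta|Q|$ neighbours in $Q$. Deleting them leaves the required set. ∎

**Lemma 4.4.** *Consider a setting with $\Gamma[Z]$ small in which the following hold.*

- **C1** *$(Y_{\varphi(x)},Y_{\varphi(y)})$ is red for every edge $xy$ of $F-Z$.*
- **C2** *For every edge $zy$ with $z\in Z$ and $y\notin Z$, the vertex $\psi(z)$ has $\Omega(N)$ neighbours in $Y_{\varphi(y)}$.*
- **C3** *For each tight $i$ there is an index $i^*$ such that a large subset of $\varphi^{-1}(i)$ has all its neighbours in $\varphi^{-1}(i^*)$.*

*Then either $\psi$ extends, or for some tight $i$ there is a $\sigma_i$-blockage $(L,Q)$ with $L\subset Y_i$. Here $Q$ consists of all but $o(N)$ vertices either of $Y_{i^*}$, or of $\Gamma(\psi(z))\cap Y_{i^*}$ for some $z\in Z$ with a neighbour in $\varphi^{-1}(i^*)$.*

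*Proof.* Clean the pools to obtain $U_i\subset Y_i$. In each set given by **C3**, keep only non-root vertices that have boundedly many children and grandchildren and no child in $\Gamma[Z]$. The sets remain large. Pass greedily to large subsets so that no chosen vertex is the parent or grandparent of another.

Each parent has $o(N)$ chosen children. So by partitioning the parents we obtain, for each tight $i$, two large sets $X_i$ and $X_i'$, with no parent shared between any two of these sets. Shrink $X_i'$ to a small set that is still big enough for Lemma 4.3. Let $Z'$ be the closure of $\Gamma[Z]\cup\bigcup_i\Gamma[X_i']$. It is small, and we delete its vertices from each $X_i$.

Extend $\psi$ to $Z'$ from the top down, with target sets $U_i$. For each $i$ with $k_i:=|\varphi^{-1}(i)|-|U_i|>0$, run the covering procedure with sites $X_i'$, $U=U_{i^*}$, $L_0=Y_i\setminus U_i$ and $k=k_i$. The vertices set aside for different $i$ are chosen to be disjoint. All other choices are uniformly random. Each vertex is constrained only by its parent and by at most one neighbour in $Z$, so its candidate set has the form stated for $Q$.

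If no outcome gives a blockage, all the procedures succeed, and the unused parts of the sets $U_i$ are big enough for the remaining vertices. Condition **B1** holds because every vertex of $Z'$ with a neighbour outside $Z'$ is embedded in some $U_i$. The neighbours of $X_i$ in $Z'$ were all placed at random, so Lemma 4.1 gives **B2** with high probability. Now apply Lemma 4.2. ∎

**Lemma 4.5.** *If $s_2\approx0$ and $\sigma\ge s_2-1$, there is no $\sigma$-blockage $(L,Q)$ in red in which every vertex of $L$ has blue degree at least $\nu$.*

*Proof.* Fewer than $s_2$ vertices of $V_1(S)$ are non-leaves. Embed these in $Q$ and $V_2(S)$ in $L$, greedily in blue. Then add the leaves greedily. ∎

### 4.2 Type 1

**Lemma 4.6.** *If $N\succ n$, then $G$ is not of Type 1.*

*Proof.* We use only $N\succ n,\nu$ and the first two bounds in (5), so we may take the colours as in the definition. From $N\approx n+s_2$ we get $s_2\succ0$ and $n\succ s_1$. Let $Y$ consist of the vertices that are red to at least half of $U$. It differs from $U$ by a small set.

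If $|Y|\ge n$, Lemma 4.4 with the single pool $Y$ gives a red $T$, since no blockage is possible. Otherwise $|V\setminus Y|\ge s_2$. Apply Lemma 4.4 in blue, sending $V_2(S)$ to $V\setminus Y$ and $V_1(S)$ to $Y$. Only the first pool is tight, and each of its vertices has $\Omega(N)$ blue neighbours in $U$. So we obtain a blue $S$. ∎

### 4.3 Type 2

**Lemma 4.7.** *$G$ is not of Type 2.*

*Proof.* Suppose it is, and clean $U_1,U_2$. We name the trees $H$ and $J$, and define $m$ and $i^\dagger$, as follows.

| Case | $U_1,U_2$ | $H$ | $J$ | $m$ | $i^\dagger$ |
|---|---|---|---|---|---|
| I | red | $S$ | $T$ | $s_1-1$ | $3-i$ |
| II | blue, with $\nu\succ N/2$ | $T$ | $S$ | $t_1-1$ | $3-i$ |
| III | blue, with $\nu\approx N/2$ | $S$ | $T$ | $\nu-1$ | $i$ |

Greedy embedding and (5) show that these cases are exhaustive and that $m\approx N/2$. In Cases I and II, (5) also shows that the smaller class of $H$ has size $\prec N/2$.

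Put $i^*=3-i^\dagger$. Then $(U_i,U_{i^\dagger})$ has the colour of $H$, and $(U_i,U_{i^*})$ has the colour of $J$. We speak of $H$-neighbours and $J$-neighbours accordingly.

**Step 1: splitting $J$.** Call Case III with $\nu>t_1$ the *easy case*, and let $w=N-2m$. Outside the easy case, $J$ has a split with $W$ small and
$$1\le|W|\le w,\qquad|F_1|,|F_2|\le m,\tag{6}$$
in which the edges of $J-W$ join $F_i$ to $F_{i^*}$. In Cases I and III this follows from (1) and (2).

In Case II we have $N\ge2t_1-1$ and $N\ge\nu+t_2-1\ge2\nu-t_1-1$. If $3t_1\ge2\nu$, Lemma 2.5(a) applies. Otherwise $N\ge2t_1$, so $w\ge2$. Also $t_1\approx2\nu/3$, so Lemma 2.5(b) applies.

We choose the split with $|W|$ least. By (2), $|W|=O(1)$ unless $J=T$ and $N\approx n$.

**Step 2: consequences of avoiding $H$.** Fix a small $\xi>0$. No vertex has $\xi N$ $H$-neighbours in both $U_1$ and $U_2$. Indeed, Lemma 2.5(c) in Cases I and II, or Lemma 2.5(a) in Case III, splits $H$ at one vertex into parts of size $\prec N/2$. We could then embed this vertex, its neighbours, and the rest of $H$ greedily.

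Let $U_i^+\supset U_i$ consist of the vertices with at least $\xi N$ $H$-neighbours in $U_{i^\dagger}$. These two sets are disjoint. Put
$$K=V\setminus(U_1^+\cup U_2^+),\qquad k_i=m-|U_i^+|,$$
so that $K$ is small and $|K|=w+k_1+k_2$. We claim the following, where (b) and (c) exclude the easy case.

(a) $k_i\ge0$.

(b) All but $O(\xi N)$ vertices of $U_{i^\dagger}$ have at most $k_i/10$ $H$-neighbours in $K$.

(c) If $H=S$ and $s_2\approx0$, then fewer than $s_2$ vertices of $U_i^+$ have more than $k_{i^\dagger}$ $H$-neighbours in $K$.

To *try a pool* $Y\supset U_i$ means to apply Lemma 4.4 to $H$ as follows. In Cases I and II, send its larger class to $Y$ and its smaller class to $U_{i^\dagger}$. In Case III, send all of $H$ to $Y$. Thus $Y$ receives $m+1$ vertices. The set $L$ of a resulting blockage avoids $U_i^+$. Trying the pool $U_i^+$ proves (a).

For (b), try $U_i^+\cup K$, for which $\sigma=|K|-k_i-1\ge0$. We obtain a blockage with $L\subset K$, so $|K\setminus L|\le k_i$ and $|L|-\sigma\le k_i+1$. All but $o(N)$ vertices of $U_{i^\dagger}$ have fewer than $(k_i+1)/100$ $H$-neighbours in $L$. By counting edges, all but $100\xi N$ have at most $k_i/100$ in $K\setminus L$. An integer below $(2k_i+1)/100$ is at most $k_i/10$, which proves (b).

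For (c), put $k=k_{i^\dagger}$ and suppose $E$ is a set of $s_2$ such vertices. All but $o(N)$ vertices of $S$ are leaves in $V_1(S)$. Order $V_2(S)$ by decreasing number of leaf neighbours. Let $P$ be the shortest initial segment with more than $k$ leaf neighbours in total, and choose $k+1$ of these leaves. Since $k=o(N)$ and $s_2\ge(\nu-1)/\Delta\to\infty$, we have $|P|=o(s_2)$. Moreover, any $|P|$ vertices of $V_2(S)$ have $o(N)$ neighbours in total. The closure $Z$ of $\Gamma[P]$ adds at most $|P|$ vertices, so $\Gamma[Z]$ is small.

Deleting vertices of low degree gives $E'\subset E$ and a large $Q\subset U_{i^\dagger}\setminus E$ such that each vertex of $E'$ has $\Omega(N)$ $H$-neighbours in $Q$, and each vertex of $Q$ has $\Omega(s_2)$ in $E'$. Embed $S[Z]$ greedily, with $P$ in $E'$, the chosen leaves in $K$, the rest of $Z\cap V_1(S)$ in $Q$, and the rest of $Z\cap V_2(S)$ in $U_i\setminus E$.

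Now try the unused part of $U_{i^\dagger}^+$ for the remaining vertices, deleting $\psi(Z)$ from the other pool too. It has exactly enough room. Every vertex of $Z$ with a neighbour outside $Z$ is embedded in $U_1\cup U_2$, so again no blockage is possible. This gives a copy of $S$ and proves (c).

Now let $\xi\to0$ slowly. Then every vertex of $U_i^+\cup K$ is $J$-adjacent to all but $o(N)$ vertices of $U_{i^*}$. There are also sets $Q_i\subset U_i$, with $U_i\setminus Q_i$ small, whose vertices have at most $(k_1+k_2)/10$ $H$-neighbours in $K$.

In the easy case, say $|U_1^+|\ge|U_2^+|$. By (5) and (a), $N-|U_2^+|\ge t_1$ and $N-|U_1^+|\ge t_2$. So we can distribute $K$ to obtain pools $Y_i\supset U_i^+$ with $|Y_i|\ge t_i$, and Lemma 4.4 gives a red $T$. We now exclude this case.

**Step 3: improving the split.** Call a vertex of $J$ *free* if it lies outside $\Gamma[W]$. Let $\Lambda$ be the set of leaves of $J$ whose neighbour is in $W$. We claim that the split in (6) can be chosen so that one of the following holds.

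- (α) Each $F_i$ with $|F_i|\approx N/2$ has a large set of free vertices.
- (β) $J=T$, $N\approx n$, the set $\Lambda\cap F_1$ is large, and $F_2$ has a large set of free vertices.

If $|W|=O(1)$, then (α) holds. So assume $J=T$ and $N\approx n$, whence $|F_1|\approx|F_2|\approx n/2$. Root $T$. All but $o(N)$ vertices of $\Gamma(W)$ are children of vertices of $W$. Their own children are, with $o(N)$ exceptions, free.

Suppose there are only $o(N)$ free vertices. Then almost all vertices lie in $\Lambda$. Choose vertices of $W$, each with a leaf, that have between $n/10$ and $n/5$ leaves in total. Replace each of them in $W$ by one of its leaves. This keeps $W$ independent and of the same size, and creates a large set of free vertices. At least $3n/4$ vertices of $T-W$ are still isolated, so we can distribute them to restore (6).

We may therefore assume that $F_2$ has a large set of free vertices. If neither (α) nor (β) holds, then almost all vertices of $F_1$ are non-leaf children of vertices of $W$, and almost all their children lie in $F_2$. So the split is bipartite. Since $|F_1|\approx|F_2|$, almost all of $T-W$ consists of isolated edges. Exchanging the ends of half of these edges gives (α).

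**Step 4: embedding $J$.** Let $Z$ be the closure of $W$. Embed $J[Z]$ from the top down, with $W$ in $K$ and $Z\cap F_i$ in $Q_i$, choosing uniformly among the candidates. Vertices outside $W$ have $\Omega(N)$ candidates. Each vertex of $W$ has at least
$$|K|-(w-1)-(k_1+k_2)/10>0.9(k_1+k_2)\tag{7}$$
candidates.

In case (α), at least $k_1+k_2$ vertices of $K$ are unused. Distribute them among the unused parts of $U_1^+$ and $U_2^+$ to obtain pools $Y_i$ with $|Y_i|\ge|F_i\setminus Z|$. Condition **B1** holds. For **B2**, choose in advance large sets of free vertices of bounded degree in $F_i\setminus Z$, for those $i$ with $|F_i|\approx N/2$, whose union is independent. Their neighbours in $Z$ lie outside $W$, so Lemma 4.1 applies with $p=o(1)$. Lemma 4.2 now embeds $J$.

In case (β) we have $H=S$, and $s_2\approx0$ by (5). Label $U_1,U_2$ so that $k:=k_{1^\dagger}\le k_{2^\dagger}$. Let $E$ be the set of vertices of $U_1^+$ with more than $k$ $H$-neighbours in $K$. By (c), $|E|\le s_2-1\le N-n$. Delete $E$ from $Q_1$ before embedding $J[Z]$, and take
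$$Y_1=U_1^+\setminus(E\cup\psi(Z)),\qquad Y_2=(U_2^+\cup K)\setminus\psi(Z).$$
If $|F_1\setminus Z|>|Y_1|$, move $o(N)$ leaves of $\Lambda$ from $F_1$ to $F_2$ until equality holds. Both pools are then big enough, since $|U_2^+\cup K|-|W|\ge m$ and $|Y_1|+|Y_2|\ge n-|Z|$.

Condition **B1** holds, and so does **B2** for $Y_2$, as before. For $Y_1$, use the leaves in $\Lambda\cap F_1$. Given $u\in U_1^+\setminus E$, the bound (7) shows that each vertex of $W$ lands on an $H$-neighbour of $u$ with conditional probability at most $5/9$. Weight the vertices of $W$ by their numbers of these leaves. Then Lemma 4.1 gives **B2** with high probability, and Lemma 4.2 embeds $J$. ∎

### 4.4 Type 3

We use the undirected forms of three results of Kathapurkar and Montgomery.

**Theorem 4.8** ([8, Theorems 2.1, 2.2 and Proposition 2.3]). *In (a) and (b), let $D$ be an $h$-vertex graph with minimum degree at least $(1/2+\alpha)h$, let $F$ be a tree with $\Delta(F)\le ch/\log h$, and let $t\in V(F)$.*

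(a) *Let $1/h\ll c\ll\varepsilon\ll\mu\ll\alpha$ and $|F|=\mu h$. There are $A\subset V(D)$ with $|A|=(\mu-\varepsilon)h$ and $v\in A$ such that, for every $B\supset A$ with $|B|=|F|$, the graph $D[B]$ contains $F$ with $t$ mapped to $v$.*

(b) *Let $1/h\ll c\ll\varepsilon,\alpha$ and $|F|\le(1-\varepsilon)h$. For every $v\in V(D)$, the graph $D$ contains $F$ with $t$ mapped to $v$.*

(c) *For $1\le p\le h/3$, every $h$-vertex tree is the union of two edge-disjoint subtrees, one of which has order between $p$ and $3p$.*

**Lemma 4.9.** *If $N\approx n$, then $G$ is not of Type 3.*

*Proof.* By (5), $s_2\approx0$ and $\nu\lesssim N/2$. Let $U$ be the set of vertices of blue degree at most $(1/2-\alpha)N$, and fix $\varepsilon\ll\mu\ll\alpha$.

Write $T=T'\cup T''$, where the two subtrees share a vertex $x$ and $\mu n\le|T''|\le3\mu n$. By Lemma 2.5(a), write $T''=T_0\cup T_1$, where the two subtrees share a vertex $t$, each has at least $|T''|/3$ vertices, and $x\in V(T_0)$. Apply Theorem 4.8(a) to $T_1$ and the red graph on $U$ to obtain $A$ and $v$.

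Root $T_0$ at $t$, map $t$ to $v$, and embed the rest of $T_0$ with target set $U\setminus A$. Every candidate set has size $\succ N/2$. If $k=n-|U|>0$, use the covering procedure with $L_0=V\setminus U$. For sites, consider the vertices of degree at most $2$ in $T_0$ other than $x$, $t$ and the children of $t$, and take those whose depths lie in the most frequent residue class modulo $3$. This is a large set.

In a resulting $(N-n)$-blockage, every vertex of $L$ would have blue degree $\succ N/2\gtrsim\nu$, contradicting Lemma 4.5. So the procedure succeeds, and $U$ has enough vertices for the rest of $T$.

Embed $T'$ from the image of $x$ by Theorem 4.8(b), otherwise using only unused vertices of $U\setminus A$. This is possible because at least $|T_1|-|A|=\varepsilon|U|$ of them are spare. Finally, embed $T_1$ using $A$ and $|T_1|-|A|$ of the spare vertices. This gives a red $T$. ∎

### 4.5 Types 4 and 5

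**Lemma 4.10.** *If $N\approx n$, then $G$ is not of Type 4 or Type 5.*

*Proof.* Again $s_2\approx0$. Put $i^*=3-i$ in Type 4 and $i^*=i$ in Type 5. Set $M=\varnothing$ in Type 4, and also in Type 5 when $M$ is small. By Lemma 4.7, we may assume that $U_1$ is not blue in Type 4, and that $(U_1,U_2)$ is not blue in Type 5 with $M=\varnothing$. Clean all the relevant pairs. In both types, $(U_i,U_{i^*})$ is red and $|U_{1^*}|\approx N/2\approx\nu$.

**Case I: Type 4 with $t_1\approx t_2$.** Let $Y$ consist of the vertices outside $U_2$ that are red to at least half of $U_2$. Then $|Y|\approx t_2$.

If $U_2$ is blue, clean it as well. Then $|V\setminus Y|\le\nu-1$, as otherwise Lemma 4.4 would embed $S$ in this pool. So $|Y|\ge t_2$ by (5). If $U_2$ is not blue, it has a large set of vertices with $\Omega(N)$ red neighbours in $U_2$. The set $U_1$ always has such a subset, with red neighbours in $U_1$.

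By deleting from $Y$ some of these vertices of $U_1$, or adding some of these vertices of $U_2$, we obtain a set $Y_1$ of size exactly $t_2$. Apply Lemma 4.4, sending $V_2(T)$ to $Y_1$ and $V_1(T)$ to $Y_2=V\setminus Y_1$.

No blockage is possible in $Y_1$. In a blockage in $Y_2$, we have $\sigma_2=N-n$, and the vertices of $L$ are blue to almost all of $U_1$. They therefore lie outside $Y\cup U_2$, and so are also blue to half of $U_2$. This contradicts Lemma 4.5. Hence there is a red $T$.

**Case II: Type 4 with $t_1\succ t_2$, or Type 5.** Lemma 2.1 gives a constant $\delta>0$ and disjoint large sets $K$ and $Q'\subset U_{2^*}$ with red minimum degree at least $\delta N$ between them. Here $K\subset M$ if $M$ is large, and $K\subset U_1$ otherwise. The pair $(K,U_{1^*})$ is red. Let
$$Y=U_2\cup\{v\notin U_1\cup U_2\cup M:\ v\text{ has at most }\delta N/2\text{ blue neighbours in }U_{2^*}\}.$$

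By Lemma 2.4, $T$ has a split with $|F_2|=|Y|$, bipartite in Type 4 and clique in Type 5, whose set $W$ lies in a closed set $Z$ with $\Gamma[Z]$ small. Embed $T[Z]$ greedily, with $W$ in $K$, $Z\cap F_{2^*}$ in $Q'$, and $Z\cap F_{1^*}$ in $U_{1^*}$. Send $F_2\setminus Z$ to the pool $Y_2=Y\setminus\psi(Z)$, so that $\sigma_2=0$.

If $M$ is large, we use a third pool $Y_3=M\setminus\psi(Z)$. We have $|F_1|\approx|U_1|+|M|$ and $|M|\prec|U_1|$, so $|M|\prec|F_1|/2$. Choose a large $X\subset F_1\setminus\Gamma[Z]$ for which $|\Gamma[X]|/N$ is sufficiently small. Then $F_1\setminus(\Gamma[Z]\cup\Gamma[X])$ contains an independent set of size exactly $|Y_3|$. Send this set to $Y_3$, and put $3^*=1$.

Send the rest of $F_1\setminus Z$ to the pool $Y_1$ of all remaining vertices, so that $\sigma_1=N-n$. Conditions **C1**–**C3** hold, with $X$ witnessing **C3** for $i=1$ when $M$ is large. Consider a blockage $(L,Q)$ given by Lemma 4.4. In every case $|Q|\gtrsim\delta N$.

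It cannot occur in $Y_3$, whose vertices are red to almost all of $U_1$. It cannot occur in $Y_2$, by the definition of $Y$. If it occurs in $Y_1$, then $Q$ is almost all of $U_{1^*}$, because the relevant vertices of $\psi(Z)$ are red to almost all of this set. Hence $L$ avoids $U_1$. Its vertices also lie outside $Y\cup M$, so their blue degrees are $\gtrsim N/2+\delta N/2\succ\nu$. This contradicts Lemma 4.5. Hence there is a red $T$. ∎

### 4.6 Proof of Theorem 1.2

If no constant $c$ works, there is a sequence as in Section 2.1 with $\Delta=o(n/\log n)$ and $N$ equal to the right-hand side of (1). Note that $n\le N\le3n$.

If $N\succ n$, then (5) and Theorem 3.1 show that $G$ is of Type 1 or 2. If $N\approx n$, then (5) gives $s_2\approx0$ and $\nu\lesssim N/2$, so Lemma 3.7 shows that $G$ is of Type 3, 4 or 5. These possibilities are excluded by Lemmas 4.6, 4.7, 4.9 and 4.10. ∎

## 5 Concluding remarks

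The correction to $\underline R(T,S)$ in (1) can have polynomial size. Let $T$ consist of a root with $2h+1$ children, each with $2h-1$ leaves, and let $a=(n-1)/2=h(2h+1)$. Consider a clique split with parts of size at most $a$. If the root lies in $W$, one part contains $h+1$ of its children, which forces $|W|\ge h$. Otherwise the component of the root has at least $n-2h|W|$ vertices, and again $|W|\ge h$. Take $S$ with $s_1=a+1$, $s_2=\lceil\log^2n\rceil$ and $\Delta(S)=O(n/\log^2n)$. Then
$$R(T,S)\ge\underline R(T,S)+(1/2-o(1))\sqrt n .$$
Das, Reed and Skokan [3] obtained a square-root excess in the symmetric problem, using trees of linear maximum degree.

The degree condition in Theorem 1.2 cannot be replaced by a linear one, although this is possible when $T=S$ by [11]. In the examples of [13, Theorem 6.4], $R(T,S)$ exceeds $\underline R(T,S)$ by a linear amount. There, deleting a bounded independent set from $T$ leaves components of order at most two, and (1) equals $\underline R(T,S)+O(1)$.

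Our argument does not apply when the trees have vertices of degree comparable to $n$. In that range, the examples of Norin, Sun and Zhao [12] show that even an asymptotic answer requires different colourings.

## References

[1] S. A. Burr. Generalized Ramsey theory for graphs – a survey. In *Graphs and Combinatorics*, pages 52–75. Springer, 1974.

[2] S. A. Burr and J. A. Roberts. On Ramsey numbers for stars. *Utilitas Math.*, 4:217–220, 1973.

[3] S. Das, B. Reed and J. Skokan. On balance, to what degree is Burr's conjecture true? arXiv:2606.11410, 2026.

[4] L. Gerencsér and A. Gyárfás. On Ramsey-type problems. *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.*, 10:167–170, 1967.

[5] J. W. Grossman, F. Harary and M. Klawe. Generalized Ramsey theory for graphs, X: double stars. *Discrete Math.*, 28:247–254, 1979.

[6] P. E. Haxell, T. Łuczak and P. W. Tingley. Ramsey numbers for trees of small maximum degree. *Combinatorica*, 22:287–320, 2002.

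[7] J. Hladký and D. Piguet. Loebl–Komlós–Sós conjecture: dense case. *J. Combin. Theory Ser. B*, 116:123–190, 2016.

[8] A. Kathapurkar and R. Montgomery. Spanning trees in dense directed graphs. *J. Combin. Theory Ser. B*, 156:223–249, 2022. arXiv:2102.03144.

[9] J. Komlós and M. Simonovits. Szemerédi's Regularity Lemma and its applications in graph theory. In *Combinatorics, Paul Erdős is Eighty, Vol. 2*, pages 295–352. János Bolyai Math. Soc., 1996.

[10] R. Montgomery, M. Pavez-Signé and J. Yan. Ramsey numbers of bounded degree trees versus general graphs. *J. Combin. Theory Ser. B*, 173:102–145, 2025.

[11] R. Montgomery, M. Pavez-Signé and J. Yan. Ramsey numbers of trees. arXiv:2509.07934, 2025.

[12] S. Norin, Y. R. Sun and Y. Zhao. Asymptotics of Ramsey numbers of double stars. arXiv:1605.03612, 2016.

[13] J. Yan. Asymmetric Ramsey numbers of trees. arXiv:2511.15673, 2025.
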